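\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\crdeg}{crdeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\newcommand{\TExt}{\widehat{\Ext}{}}
\newcommand{\CR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\F}{\mathbf F}
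\newcommand{\G}{\mathbf G}
\newcommand{\C}{\mathbf C}

\begin{document}

\title{The Critical Degree of a Module over a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a module of complexity $d\geq 2$ over a complete intersection are strictly increasing beyond the critical degree of Avramov, Gasharov and Peeva. For $d=2$, Avramov and Buchweitz bounded the critical degree in terms of two initial Betti numbers. We determine, for every $d$, how many initial Betti numbers such a bound requires: exactly $d-1$.

The critical degree of a maximal Cohen--Macaulay module is bounded by an explicit polynomial in $\beta_0,\dots,\beta_{d-2}$ that does not depend on the ring. On the other hand, over artinian complete intersections of codimension $d$ there are modules of complexity $d$ with $\beta_0,\dots,\beta_{d-3}$ bounded and arbitrarily large critical degree.

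To construct them we introduce \emph{families} of Cohen--Macaulay modules on coordinate subspace arrangements. We show that the codimension of a family can be raised without creating unbounded Betti numbers in any new homological degree.
\end{abstract}

\maketitle

\section{Introduction}

We fix a noetherian local ring $Q$ with residue field $k$, a regular sequence $f_1,\dots,f_c$ in its maximal ideal, and the quotient $R:=Q/(f_1,\dots,f_c)$. By $M$ we denote a nonzero finitely generated $R$-module of finite projective dimension over $Q$. In the main case $Q$ is regular, so that $R$ is a complete intersection and $M$ is arbitrary. We put
$$
g:=\depth R-\depth M .
$$

By a theorem of Gulliksen \cite{Gu}, the Betti numbers $\beta_n^R(M)$ are eventually given by one polynomial for even $n$ and another for odd $n$. These have degree $d-1$, where $d\leq c$ is the \emph{complexity} of $M$. To mark the place where regular growth sets in, Avramov, Gasharov and Peeva \cite[Section 7]{AGP} introduced the \emph{critical degree} $\crdeg M$. It is the least integer $s\geq -1$ for which the minimal $R$-free resolution $\G$ of $M$ has a chain endomorphism, of some degree $-q<0$, whose components $G_{n+q}\to G_n$ are surjective for all $n>s$. They proved that it is finite, that $\crdeg M\leq g$ if $d\leq 1$, and that if $d\geq 2$ then
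\begin{equation}\label{increasing}
\beta_n^R(M)<\beta_{n+1}^R(M)\qquad\text{for all } n>\crdeg M
\end{equation}
(see \cite[Theorem 7.3]{AGP}).

For $d\geq 2$ the critical degree can be arbitrarily large, and the problem is to bound it from the beginning of the resolution. Avramov and Buchweitz \cite[Section 7]{AB} did this for $d=2$, in terms of $g$, $\beta_g^R(M)$ and $\beta_{g+1}^R(M)$. Their method rests on the classification of pencils of matrices, and the published bounds stop at complexity $2$. We settle the problem in every complexity.

\begin{thm}\label{upper}
Suppose that $M$ has complexity $d\geq 2$, and set
$$
b:=\beta^R_g(M)+\dots+\beta^R_{g+d-2}(M),\qquad s:=g+2\,(8^d\,b)^{d!}.
$$
Then $\crdeg M<s$. For $n\geq s$ the numbers $\beta_n^R(M)$ are strictly increasing, and they agree with the even and odd Betti polynomials.
\end{thm}

Our main result is that the last of these $d-1$ Betti numbers cannot be omitted, whatever function of the others one allows.

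\begin{thm}\label{lower}
Let $k$ be a field of characteristic $0$ and let $d\geq 2$. There is a constant $\kappa_d$ with the following property. For every integer $s$ there are an artinian complete intersection $R=k[[x_1,\dots,x_d]]/(f_1,\dots,f_d)$ and an $R$-module $M$ of complexity $d$ such that
$$
\beta_i^R(M)\leq \kappa_d\quad\text{for } 0\leq i\leq d-3,\qquad\text{and}\qquad \crdeg M\geq s .
$$
\end{thm}

In particular, a bound by two Betti numbers already fails in complexity $4$. We make no claim that the exponent $d!$ in Theorem~\ref{upper} is optimal. For $d=2$ we prove the linear bound $\crdeg M\leq g+2\beta_g^R(M)-1$, which involves just one Betti number (Proposition~\ref{two}).

\begin{example}
Let $R=k[[x,y]]/(x^2,y^2)$, and let $M$ be the $n$-th cosyzygy of $k$. The Betti numbers of $M$ are
$$
n,\ n-1,\ \dots,\ 2,\ 1,\ 1,\ 2,\ 3,\ \dots
$$
By \eqref{increasing} and Proposition~\ref{two} we have $n-1\leq\crdeg M\leq 2n-1$. Thus the linear bound has the right order of growth.
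\end{example}

Theorem~\ref{upper} is proved in Section~\ref{Supper}, by studying how the homotopies for the $f_i$ act on $\Tor^Q(M,k)$. The first $d-1$ Betti numbers of $M$ do not bound the dimension of this space (Remark~\ref{notbounded}). They do bound the ranks of the homotopies on it, and this is enough.

For Theorem~\ref{lower} we need modules of finite length in $d$ variables whose Betti numbers are bounded in all but three consecutive degrees, and on which the homotopies act in a complicated way. We start from a sum of many complete intersections of codimension $2$ and raise the codimension one step at a time. The families of Section~\ref{Sfamilies} let us carry out a step for all numbers of summands at once, so that its cost is independent of that number. The step itself is in Section~\ref{Sraise}, and the proof is completed in Section~\ref{Slower}.

\medskip
\noindent{\bf Related Work.}
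Modules of complexity $1$ were treated by Eisenbud \cite{Ei} and Avramov \cite{Av1}. Aduddell \cite{Ad} studies the critical degree of complete resolutions. The use of homotopies on a finite resolution to estimate the critical degree goes back to \cite{AB}. In Sections~\ref{Sfamilies} and~\ref{Sraise} we borrow two known devices: cutting out coordinate arrangements by elementary symmetric functions (compare \cite{SV}), and modifying a resolution by Koszul complexes (compare \cite{RS}).

\section{Higher homotopies and the critical degree}

This section collects what we need about the CI operators. General references are \cite[Sections 1 and 7]{Ei} and \cite[Section 9.1]{Av2}.

The CI operators are chain endomorphisms of degree $-2$ of an $R$-free resolution of $M$. They make $\Ext_R(M,k)$ a finitely generated graded module, of Krull dimension $d$, over
$$
\CR:=k[\chi_1,\dots,\chi_c],\qquad \deg\chi_i=2 .
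$$
This action is natural in $M$, and it commutes with Yoneda products and connecting homomorphisms.

Let $\F$ be the minimal $Q$-free resolution of $M$. By \cite{Sh,Ei} it carries a system of higher homotopies $\sigma_\alpha\colon F_i\to F_{i+2|\alpha|-1}$, indexed by $\alpha\in\mathbb N^c$. Those with $|\alpha|=1$ are homotopies $\sigma_1,\dots,\sigma_c$ for $f_1,\dots,f_c$. Put $T^i:=\Hom_Q(F_i,k)$ and $T:=\bigoplus T^i$. Applying $\Hom_R(-,k)$ to the Eisenbud--Shamash resolution gives the complex
$$
\C(M):=\CR\otimes_k T,\qquad \delta=\sum_{\alpha\neq 0}\chi^\alpha\otimes\sigma_\alpha^*,
$$
whose homology is the graded $\CR$-module $\Ext_R(M,k)$.

The Betti numbers over the two rings satisfy
\begin{equation}\label{compare}
\beta_n^R(M)\leq\sum_{i\geq0}\binom{c+i-1}{i}\beta^Q_{n-2i}(M),
\qquad
\beta_n^Q(M)\leq\sum_{i\geq 0}\binom ci\beta^R_{n-i}(M).
\end{equation}
The first inequality is read off from $\C(M)$. The second follows from the change of rings spectral sequence, or from the $Q$-free resolution that is built out of an $R$-free one in \cite[Section 7]{EPS}.

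The next lemma is essentially contained in \cite[Section 7]{AGP}.

\begin{lemma}\label{socle}
Let $\Gamma$ be the largest $\CR$-submodule of finite length in $\Ext_R(M,k)$. Then $\crdeg M$ is the top degree of $\Gamma$, or $-1$ if $\Gamma=0$.
\end{lemma}

\begin{proof}
A chain endomorphism of $\G$ of degree $-q<0$ induces an $\CR$-linear endomorphism of $\Ext_R(M,k)$ of degree $q$. By Nakayama's Lemma, $G_{n+q}\to G_n$ is surjective if and only if the induced map is injective on $\Ext^n_R(M,k)$. The induced map preserves $\Gamma$ and raises degrees, so it kills the top component of $\Gamma$. This gives one inequality.

For the other, choose a form of positive degree in $\CR$ that is a nonzerodivisor on $\Ext_R(M,k)/\Gamma$. It acts injectively in every degree in which $\Gamma$ vanishes. It is induced by a chain endomorphism of $\G$, namely a polynomial in the CI operators.
\end{proof}

\begin{lemma}\label{ci}
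Let $h_1,\dots,h_e$ be a regular sequence in $Q$, and suppose that $f_i=\sum_t b_{it}h_t$ for $i=1,\dots,c$. Set $L=Q/(h_1,\dots,h_e)$, and write $\overline b_{it}$ for the image of $b_{it}$ in $k$. The annihilator in $\CR$ of the augmentation $L\to k$, regarded as an element of $\Ext_R(L,k)$, is generated by the linear forms
$$
\sum_i\overline b_{it}\,\chi_i,\qquad t=1,\dots,e .
$$
If all $\overline b_{it}$ vanish, then $\Ext_R(L,k)$ is $\CR$-free of rank $2^e$.
\end{lemma}

\begin{proof}
Here $\F$ is the Koszul complex, and we may take $\sigma_i$ to be exterior multiplication by $(b_{i1},\dots,b_{ie})$. These maps anticommute and have square zero, so we may take $\sigma_\alpha=0$ for $|\alpha|\geq 2$. Thus $\C(L)$ is the Koszul complex over $\CR$ on the displayed linear forms.
\end{proof}

\section{The upper bound}\label{Supper}

The following estimate on the last homotopy is what allows us to stop at $\beta_{g+d-2}$.

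\begin{lemma}\label{last}
Suppose that $\pd_QM=c\geq 2$. If $\sigma$ is a homotopy on $\F$ for an element $f\in(f_1,\dots,f_c)$, then the map $\sigma\otimes k\colon F_{c-1}\otimes k\to F_c\otimes k$ has rank at most $\rank F_{c-2}$.
\end{lemma}

\begin{proof}
Call the rank $r$, and choose $\pi\colon F_c\to Q^r$ such that $\pi\sigma\colon F_{c-1}\to Q^r$ is surjective. Since $F_{c+1}=0$ we have $\pi\sigma\partial_c=f\pi$. Hence $Z:=\coker\partial_c$ maps onto $(Q/f)^r$.

Let $\pp$ be a prime minimal over $(f)$. Its height is at most $1$, so it does not contain $(f_1,\dots,f_c)$, and $M_\pp=0$. Thus $\F_\pp$ is split exact, and $Z_\pp$ is a direct summand of $(F_{c-2})_\pp$. As $(Q/f)_\pp\neq0$, the module $Z_\pp$ needs at least $r$ generators.
\end{proof}

We also need a bound on Castelnuovo--Mumford regularity. The argument is Mumford's (see \cite{BM}, and \cite{CFN} for sharper estimates). We include it to fix the constants.

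\begin{lemma}\label{mumford}
Let $k$ be infinite, and let $L$ be a graded module over a standard graded polynomial ring over $k$ in $j\geq1$ variables. Suppose that $L$ is generated by at most $w$ elements of degrees between $0$ and $D$, with relations generated in degrees at most $D$. Then
$$
\reg L<\big((w+1)(D+1)\big)^{j!}.
$$
\end{lemma}

\begin{proof}
Define $m_1=D$ and $m_j=m_{j-1}+w(m_{j-1}+1)^{j-1}$. The numbers $v_j=(w+1)(m_j+1)$ satisfy $v_j\leq v_{j-1}^{\,j}$, so it suffices to prove that $\reg L\leq m_j$. For $j=1$ this is clear.

For $j\geq 2$, choose a linear form $x$ such that $K=(0:_Lx)$ has finite length. By induction $\reg L/xL\leq m:=m_{j-1}$. Write $H^i$ for local cohomology at the irrelevant ideal. The long exact sequences show that $H^i(L)_n=0$ for $i\geq1$ and $n>m-i$. They also show that for $n\geq m$ the map $x\colon H^0(L)_n\to H^0(L)_{n+1}$ is surjective, with kernel $K_n$.

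From $0\to xL\to L\to L/xL\to0$ we see that the relations of $xL$ are generated in degrees at most $m+2$. From $0\to K(-1)\to L(-1)\to xL\to0$ it follows that $K$ is generated in degrees at most $m+1$. So if $K_n=0$ for some $n\geq m+1$, then $K_{\geq n}=0$, and therefore $H^0(L)_{\geq n}=0$. Thus, from $n=m+1$ on, the dimension of $H^0(L)_n$ decreases strictly until it reaches $0$. Since
$$
\dim H^0(L)_{m+1}\leq\dim L_m\leq w(m+1)^{j-1},
$$
we get $H^0(L)_n=0$ for $n>m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We first reduce to the case where $k$ is infinite, $g=0$, and $\pd_QM=c=d$.

Replacing $Q$ by the localization of $Q[t]$ at the extension of the maximal ideal makes $k$ infinite. This changes neither $g$ nor the Betti numbers, and by Lemma~\ref{socle} it does not change the critical degree. After a linear change of the $f_i$, we may assume that $\Ext_R(M,k)$ is finitely generated over $k[\chi_1,\dots,\chi_d]$. These are the CI operators of $R$ as a quotient of $Q':=Q/(f_{d+1},\dots,f_c)$, and finite generation over them implies that $\pd_{Q'}M<\infty$; see \cite[Section 3]{Av1} or \cite[Theorem 4.2]{AGP}. We replace $Q$ by $Q'$, so that $c=d$.

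Now $\pd_QM=d+g$ by the Auslander--Buchsbaum formula, and $g\geq0$ because $M$ has grade at least $d$ over $Q$. The $g$-th $R$-syzygy of $M$ has projective dimension $d$ over $Q$, and its Ext module is a shift of $\Ext_R^{\geq g}(M,k)$. We replace $M$ by this syzygy, which completes the reduction.

Let $B$ be the image of the differential of $\C:=\C(M)$, and set
$$
W:=T^0\oplus\dots\oplus T^{d-2}\oplus\sum_{i=1}^d\sigma_i^*(T^d)\ \subseteq\ T .
$$
The map $\sigma_\alpha^*$ lowers degrees by $2|\alpha|-1$, and $T^i=0$ for $i>d$. Hence $B\subseteq\CR\otimes W$. By Lemma~\ref{last} and \eqref{compare},
$$
w:=\dim W\leq (d+1)\sum_{i=0}^{d-2}\beta_i^Q(M)\leq (d+1)\,2^d\,b .
$$
The module $\C/B$ is the direct sum of $(\CR\otimes W)/B$ and a free module generated in degrees at most $d$. Moreover, $B$ is generated in degrees at most $d+1$.

Split these modules into their even and odd parts, and regrade by replacing degree $n$ with $\lfloor n/2\rfloor$. Lemma~\ref{mumford} applies with $D=\lfloor(d+1)/2\rfloor$, and
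$$
(w+1)(D+1)\leq (d+2)(d+3)\,2^{d-1}b\leq 8^db .
$$
Thus both parts of $\C/B$ have regularity less than $s/2$. In the original grading, every submodule of finite length of $\C/B$ therefore vanishes in degrees $n\geq s$. In those degrees the Hilbert function of $\C/B$ is given by one polynomial for each parity.

The exact sequence
\begin{equation}\label{cokernel}
0\to\Ext_R(M,k)\to\C/B\xrightarrow{\ \delta\ }B(1)\to0
\end{equation}
and Lemma~\ref{socle} now give $\crdeg M<s$. The sequence also gives
$$
\beta_n^R(M)=\dim(\C/B)^n+\dim(\C/B)^{n+1}-\dim\C^{n+1},
$$
which proves the assertion about the Betti polynomials. Strict growth follows from \eqref{increasing}.
\end{proof}

\begin{prop}\label{two}
If $M$ has complexity $2$, then $\crdeg M\leq g+2\beta_g^R(M)-1$.
\end{prop}

\begin{proof}
Make the same reduction. Then $\C/B$ is the sum of $\CR\otimes T^2$ and the cokernels of two matrices of linear forms in $\chi_1,\chi_2$. These cokernels are generated in degrees $0$ and $1$ respectively. Both matrices have rank at most $\beta:=\dim T^0$, the second one by Lemma~\ref{last}.

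By Kronecker's classification, the cokernel of such a matrix is a direct sum of modules of positive depth and cokernels of $n\times(n+1)$ blocks of rank $n\leq\beta$. The cokernel of such a block is killed by $(\chi_1,\chi_2)^n$. By \eqref{cokernel} and Lemma~\ref{socle}, $\crdeg M\leq 1+2(\beta-1)$.
\end{proof}

\section{Families of modules on coordinate arrangements}\label{Sfamilies}

From now on $k$ has characteristic $0$. In this section we consider sequences of modules in more and more variables, each of which is described by the earlier ones away from the origin.

For $a\geq0$ put $[a]=\{1,\dots,a\}$ and $P_a=k[y_1,\dots,y_a]$. For $J\subseteq[a]$ put
$$
y_{J^c}:=\prod_{l\in[a]\setminus J}y_l,\qquad P_{a,J}:=P_a[y_{J^c}^{-1}] .
$$
If $|J|=b$, the increasing bijection $[b]\to J$ makes $P_{a,J}$ a Laurent polynomial ring over $P_b$. If $K\subseteq J$ corresponds to $K'\subseteq[b]$, then $P_{a,K}=P_{b,K'}\otimes_{P_b}P_{a,J}$.

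\begin{definition}
A \emph{family} $X$ consists of finitely generated $P_a$-modules $X_a$, for $a\geq0$, and $P_{a,J}$-linear isomorphisms
$$
\rho_{a,J}\colon X_b\otimes_{P_b}P_{a,J}\longrightarrow X_a\otimes_{P_a}P_{a,J}\qquad(J\subseteq[a],\ b=|J|).
$$
We require that $\rho_{a,[a]}$ be the identity, and that $\rho_{a,K}=\rho_{a,J}\circ\rho_{b,K'}$ over $P_{a,K}$ whenever $K\subseteq J$. A \emph{morphism} of families is a sequence of module maps commuting with the $\rho_{a,J}$. The \emph{twist} $X(n)$ is the family with the same modules as $X$ and with the isomorphisms $y_{J^c}^n\,\rho_{a,J}$.

We say that $X$ has \emph{level} $j\geq 1$ if $X_a=0$ for $a<j$ and $\pd_{P_a}X_a\leq j$ for all $a$. In this case we call $X_j$ the \emph{core} of $X$.
\end{definition}

All the ring maps involved are flat, so kernels, cokernels and pushouts of families can be formed termwise.

Suppose that $X$ has level $j$. Since $X_a\otimes P_{a,J}=0$ for $|J|<j$, the module $X_a$ is supported on the set where at least $j$ coordinates vanish. In particular, the core has finite length and is supported at the origin. By the Auslander--Buchsbaum formula, the associated primes of $X_a$ are among the ideals $(y_i\mid i\in J)$ with $|J|=j$. Thus we have an inclusion
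\begin{equation}\label{embed}
X_a\ \subseteq\ \widetilde X_a:=\bigoplus_{|J|=j}X_a\otimes_{P_a} P_{a,J}\ \cong\ \bigoplus_{|J|=j}X_j\otimes_{P_j}P_{a,J}.
\end{equation}

\begin{example}\label{symmetric}
For $m\geq1$ define elements $\theta_{i,m}\in P_a$ by
$$
\prod_{l=1}^a(y_l^m+z)=\sum_i\theta_{i,m}\,z^i,\qquad\text{so that}\qquad \theta_{i,m}=\sum_{|J|=i}y_{J^c}^m,
$$
and set
$$
A^{j,m}_a:=P_a/(\theta_{0,m},\dots,\theta_{j-1,m}).
$$
For $a<j$ this is zero. For $a\geq j$ the $j$ equations vanish exactly where at least $j$ coordinates do, so they define a complete intersection. In $P_{a,J}[z]/(z^j)$ the factors $y_l^m+z$ with $l\notin J$ are units. Hence, over $P_{a,J}$, the ideal is the extension of the corresponding ideal of $P_{|J|}$. Thus $A^{j,m}$ is a family of level $j$. The core of $A^{j,1}$ is the coinvariant algebra $C_j$ of the symmetric group, which has dimension $j!$.

The ideal of $A^{j,m}_a$ is contained in that of $A^{j,1}_a$. For $a=j$ this holds because its generators are symmetric and of positive degree, and the general case follows from \eqref{embed}. We obtain a surjection $A^{j,m}\to A^{j,1}$, whose kernel is again a family of level $j$.
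\end{example}

In the next lemma it is essential that $n$ does not depend on $a$.

\begin{lemma}\label{extend}
Let $X$ and $Y$ be families of level $j$, and let $\varphi\colon X_j\to Y_j$ be a $P_j$-linear map.
\begin{enumerate}
\item For all large $n$ there is a unique morphism $\varphi^{(n)}\colon X\to Y(n)$ that equals $\varphi$ on the cores.
\item If $y_1^m,\dots,y_j^m$ annihilate $Y_j$, then $\varphi_a^{(n+m)}=\theta_{j,m}\,\varphi_a^{(n)}$ for such $n$ and all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\varphi^{(n)}_a\colon\widetilde X_a\to\widetilde Y_a$ on the summand indexed by $J$ to be
$$
y_{J^c}^n\cdot\rho^Y_{a,J}\circ(\varphi\otimes1)\circ(\rho^X_{a,J})^{-1}.
$$
A morphism as in (i) must be the restriction of these maps. The condition $\rho_{a,K}=\rho_{a,J}\circ\rho_{b,K'}$ shows that they commute with the structure maps of $X$ and $Y(n)$. It remains to find $n$ with $\varphi_a^{(n)}(X_a)\subseteq Y_a$ for all $a$. For $a\leq j$ there is nothing to prove.

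Let $a=j+1$. Then $\widetilde Y_a=\bigoplus_lY_a[y_l^{-1}]$. Inverting two distinct variables kills $Y_a$, so $\widetilde Y_a/Y_a$ vanishes after inverting any one variable. For $x\in X_a$ write $\varphi_a^{(0)}(x)=\sum_l z_l$, with $z_l$ in the $l$-th summand. Then $\varphi_a^{(n)}(x)=\sum_ly_l^nz_l$ lies in $Y_a$ for large $n$. Since $X_a$ is finitely generated, $\varphi_a^{(n)}(X_a)\subseteq Y_a$ for all large $n$.

We claim that any such $n$ also works for every $a>j+1$. Consider the exact sequence
$$
0\to Y_a\to Y_a+\varphi_a^{(n)}(X_a)\to Z\to0 .
$$
If $|I|=j+1$, then over $P_{a,I}$ only the summands with $J\subseteq I$ survive, and $\varphi^{(n)}_a$ becomes the base change of $\varphi^{(n)}_{j+1}$. Thus $Z\otimes P_{a,I}=0$ for all such $I$, and $Z$ is supported in codimension at least $j+2$. Suppose that $Z\neq0$, and localize at a minimal prime of its support. There $Y_a$ has depth at least $2$, because $\pd Y_a\leq j$. The middle term has positive depth, because it is contained in $\widetilde Y_a$, whose associated primes have height $j$. So $Z$ has positive depth at that prime, a contradiction. This proves (i).

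For (ii), let $J'\neq J$ be subsets of size $j$. The monomial $y_{J'^c}^m$ is divisible by $y_i^m$ for some $i\in J$. Hence $\theta_{j,m}$ acts on the summand of $\widetilde Y_a$ indexed by $J$ as multiplication by $y_{J^c}^m$.
\end{proof}

We call a $P_j$-module \emph{$C_j$-filtered} if it has a finite filtration whose factors are all isomorphic to $C_j$. For a $P_a$-module $L$ we write $\beta_i(L)=\dim_k\Tor_i^{P_a}(L,k)$, where $k=P_a/(y_1,\dots,y_a)$.

\begin{lemma}\label{lift}
Every $C_j$-filtered module $V$ is the core of a family $Y$ of level $j$ for which $\sum_i\beta_i(Y_a)$ is bounded independently of $a$.
\end{lemma}

\begin{proof}
We use induction on the length of the filtration, starting from $V=0$. Let
$$
0\to V'\to V\to C_j\to0
$$
be exact, where $V'$ is the core of a family $Y'$ with the required properties. Choose $m$ such that $(y_1,\dots,y_j)^mV=0$, and let $K$ be the kernel of $A^{j,m}\to A^{j,1}$. Lifting $1\in C_j$ to $V$ gives a map $A_j^{j,m}\to V$, which restricts to a map $\varphi\colon K_j\to V'$. The displayed sequence is the pushout of $0\to K_j\to A^{j,m}_j\to C_j\to0$ along $\varphi$.

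By Lemma~\ref{extend}, $\varphi$ extends to a morphism $K\to Y'(n)$. Pushing out along this morphism, we get an exact sequence of families
$$
0\to Y'(n)\to Y\to A^{j,1}\to0 .
$$
Then $Y$ has level $j$ and core $V$, and $\beta_i(Y_a)\leq\beta_i(Y'_a)+\binom ji$.
\end{proof}

\section{Raising the codimension}\label{Sraise}

The core of a given family need not be $C_j$-filtered. We now show that a multiple of it becomes so after adding a $C_j$-filtered summand. The argument is an explicit form of the cofinality argument for Grothendieck groups.

\begin{lemma}\label{stable}
Let $V$ be a $P_j$-module of finite length supported at the origin. There is a $C_j$-filtered module $V'$, annihilated by $y_1^{2j},\dots,y_j^{2j}$, such that $V^{\oplus j!}\oplus V'$ is $C_j$-filtered.
\end{lemma}

\begin{proof}
Write $C=C_j$ and $r=j!$. Make $\Hom_k(C,C)$ a $P_j$-module by letting $y_i$ act as the commutator with multiplication by $y_i$. A composition series of the first argument shows that this module is $C$-filtered. Since $r\neq0$ in $k$, it decomposes as
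$$
\Hom_k(C,C)=k\oplus H,
$$
where $k$ is spanned by the identity and $H$ consists of the maps of trace zero. In $C[z]$ we have $\prod_l(z-y_l)=z^j$, so $y_i^j=0$ in $C$. Therefore $y_i^{2j}$ annihilates both $C$ and $H$.

If $L$ has length $\ell$ and is supported at the origin, then $L\oplus H^{\oplus\ell}$ has a filtration with $\ell$ factors $k\oplus H$. Thus it is $C$-filtered. We apply this to $L=C$ and to $L=V$. With $\ell$ the length of $V$, it shows that
$$
V':=(C\oplus H^{\oplus r})^{\oplus\ell}
\qquad\text{and}\qquad
V^{\oplus r}\oplus V'\cong(V\oplus H^{\oplus\ell})^{\oplus r}\oplus C^{\oplus\ell}
$$
are both $C$-filtered.
\end{proof}

\begin{thm}\label{raise}
Let $X$ be a family of level $j$. There are a family $X'$ of level $j+1$ and positive integers $m$ and $\kappa$ such that the following hold for every $a$.
\begin{enumerate}
\item $\beta_i(X'_a)\leq j!\,\beta_i(X_a)+\kappa$ for all $i$.
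\item The natural map $X_a\to X_a/\theta_{j,m}X_a$ factors through $X'_a$.
\item Suppose that $j\geq2$, $q\geq2j$ and $l\in[a]$. If $\prod_{i\neq l}y_i^q$ annihilates $X_a$, then it annihilates $X'_a$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{stable} to $V=X_j$. By Lemma~\ref{lift} there are families $Y'$ and $Y$ of level $j$, with Betti numbers bounded independently of $a$, whose cores are $V'$ and $V^{\oplus j!}\oplus V'$ respectively. Thus $Y$ and
$$
Z:=X^{\oplus j!}\oplus Y'
$$
have the same core. By Lemma~\ref{extend}(i), the identity of this core extends to a morphism $\varphi\colon Y\to Z(n)$. By Lemma~\ref{extend}(ii), after increasing $n$ there is an $m$ such that $\varphi_a(Y_a)\subseteq\theta_{j,m}Z_a$ for all $a$.

The map $\varphi_a$ is an isomorphism over each $P_{a,J}$ with $|J|=j$, so it is injective by \eqref{embed}. Define $X'$ by the exact sequence
$$
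0\to Y\xrightarrow{\ \varphi\ }Z(n)\to X'\to0 .
$$
Then $X'_a=0$ for $a\leq j$, and $\pd X_a'\leq j+1$ for all $a$. So $X'$ has level $j+1$. Moreover,
$$
\beta_i(X'_a)\leq j!\,\beta_i(X_a)+\beta_i(Y'_a)+\beta_{i-1}(Y_a),
$$
which gives (i).

The inclusion of the first summand of $Z_a$, and the projection onto it, induce maps $X_a\to X'_a\to X_a/\theta_{j,m}X_a$. This gives (ii).

In the situation of (iii), every set $J$ of size $j$ contains some $i\neq l$, and $y_i^q$ annihilates the summand of $\widetilde{Y'_a}$ indexed by $J$. By \eqref{embed} the monomial annihilates $Y'_a$. Hence it annihilates $Z_a$ and $X'_a$.
\end{proof}

Once we reach level $d$, we pass to $d$ variables. Let $S=k[[x_1,\dots,x_d]]$, with maximal ideal $\mm$. For $a\geq d$ choose linear forms $g_1,\dots,g_a\in S$, any $d$ of which are linearly independent. We make $S$ a $P_a$-algebra by $y_l\mapsto g_l$.

\begin{lemma}\label{specialize}
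If $X$ is a family of level $d$, then $N=X_a\otimes_{P_a}S$ has finite length, and $\beta_i^S(N)=\beta_i(X_a)$ for all $i$.
\end{lemma}

\begin{proof}
Take the minimal free resolution of the localization of $X_a$ at the origin, and tensor it with $S$. The result is a minimal free complex of length at most $d$. A nonmaximal prime of $S$ contains at most $d-1$ of the $g_l$, so it contracts to a prime outside the support of $X_a$. The complex is therefore split exact on the punctured spectrum of $S$. By the Acyclicity Lemma of Peskine and Szpiro \cite{PS}, it is a resolution.
\end{proof}

\begin{remark}\label{notbounded}
The modules $\bigoplus_{l=1}^aP_a/(y_l)$ form a family of level $1$. For $d\geq 2$, raising it to level $d$ produces $S$-modules $N$ of finite length with $\beta^S_2(N),\dots,\beta^S_d(N)$ bounded and $\beta^S_1(N)\geq\beta_0^S(N)\geq a$. Regard the Matlis dual of $N$ as a module over an artinian complete intersection quotient $R$ of $S$. By \eqref{compare}, its Betti numbers $\beta^R_0,\dots,\beta^R_{d-2}$ are bounded, while $\beta^R_{d-1}$ tends to infinity with $a$. So the data in Theorem~\ref{upper} bound the critical degree without bounding even the next Betti number. For $d=3$ such modules are familiar from the almost complete intersections of \cite{BE}.
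\end{remark}

\section{Modules of large critical degree}\label{Slower}

In this section we prove Theorem~\ref{lower}. Fix $d\geq2$, and keep the notation $S$, $\mm$ and $g_1,\dots,g_a$ of Section~\ref{Sraise}. The word \emph{bounded} will mean bounded independently of $a\geq d$.

We first construct a module with small Bass numbers and with a class in $\Ext^0$ whose annihilator has many components. We write $\mu^i_R(N)=\dim_k\Ext_R^i(k,N)$.

\begin{prop}\label{seed}
For each $a\geq d$ there are a regular sequence $f_1,\dots,f_d\in\mm^2$, a finitely generated module $N$ over $R=S/(f_1,\dots,f_d)$, an element $u\in\Hom_R(N,k)$, and distinct scalars $\lambda_1,\dots,\lambda_a\in k$ such that:
\begin{enumerate}
\item $\mu_R^i(N)$ is bounded for $0\leq i\leq d-3$;
\item $\prod_{l=1}^a(\chi_1+\lambda_l\chi_2)$ annihilates $u$ in $\Ext_R(N,k)$;
\item $\ann_\CR(u)\subseteq(\chi_1+\lambda_l\chi_2,\,\chi_3,\dots,\chi_d)$ for every $l$.
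\end{enumerate}
\end{prop}

\begin{proof}
Set $q=2d$ and
$$
X^{(2)}_a:=\bigoplus_{l=1}^aP_a\Big/\Big(y_l,\ \prod_{i\neq l}y_i^q\Big).
$$
Over $P_{a,J}$ the summands with $l\notin J$ vanish, and the others are extended from the summands of $X^{(2)}_{|J|}$. So $X^{(2)}$ is a family of level $2$. Each of the monomials $\prod_{i\neq l}y_i^q$ annihilates all the summands of $X^{(2)}_a$.

Apply Theorem~\ref{raise} successively to get families $X^{(3)},\dots,X^{(d)}$, and put $N=X^{(d)}_a\otimes_{P_a}S$. Write $G_l=\prod_{i\neq l}g_i^q$. For $2\leq j\leq d-1$ let $\theta_j\in\mm$ be the image of the element $\theta_{j,m}$ that occurs in the step from level $j$ to level $j+1$. By Theorem~\ref{raise} and Lemma~\ref{specialize}, the module $N$ has finite length, it is annihilated by $G_1,\dots,G_a$, and
\begin{equation}\label{tail}
\beta_i^S(N)\ \text{ is bounded for } i\geq3 .
\end{equation}
Furthermore, there are maps
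\begin{equation}\label{factor}
\bigoplus_{l=1}^aS/(g_l,G_l)\longrightarrow N\longrightarrow\bigoplus_{l=1}^aS/I_l,
\qquad I_l:=(g_l,G_l,\theta_2,\dots,\theta_{d-1}),
\end{equation}
whose composite is the sum of the natural surjections. In particular $\ann N\subseteq I_l$, so the $d$ given generators of $I_l$ form a regular sequence.

We now choose the ring. Put
$$
f_1=\sum_lG_l,\qquad f_2=\sum_l\lambda_lG_l .
$$
The element $f_1$ is nonzero, since it is congruent to $G_l$ modulo $g_l$. The $G_l$ have no common factor. So for general $\lambda_1,\dots,\lambda_a\in k$ no prime factor of $f_1$ divides $f_2$, and the $\lambda_l$ are distinct. Extend $f_1,f_2$ to a regular sequence by elements $f_3,\dots,f_d\in\mm\cdot\ann N$. All the $f_i$ lie in $\mm^2$, and $N$ is an $R$-module.

Let $N^\vee$ be the Matlis dual of $N$. Then $\mu^i_R(N)=\beta_i^R(N^\vee)$ and $\beta_i^S(N^\vee)=\beta^S_{d-i}(N)$. Thus (i) follows from \eqref{tail} and the first inequality in \eqref{compare}.

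Let $u$ be the second map in \eqref{factor}, followed by the sum of the augmentations $S/I_l\to k$. For $i\neq l$ we have $G_i\in\mm g_l$, so
$$
f_1\equiv G_l,\qquad f_2\equiv\lambda_lG_l\pmod{\mm g_l}.
$$
Also $f_3,\dots,f_d\in\mm I_l$. By Lemma~\ref{ci}, the augmentation of $S/I_l$ is annihilated by $\chi_1+\lambda_l\chi_2$. This proves (ii).

The $l$-th component of the first map in \eqref{factor} induces a map $L_l\to N$, where
$$
L_l:=S/(g_l,G_l,f_3,\dots,f_d).
$$
This is a quotient of $R$, so it has finite length and is a complete intersection. The class $u$ pulls back to the augmentation of $L_l$. By Lemma~\ref{ci}, that augmentation has annihilator $(\chi_1+\lambda_l\chi_2,\chi_3,\dots,\chi_d)$. This proves (iii).
\end{proof}

It remains to kill the $d-1$ classes $\chi_2u,\dots,\chi_du$. This has a bounded effect on each Betti number, and it creates a socle element of high degree.

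\begin{proof}[Proof of Theorem~\ref{lower}]
Take $R$, $N$ and $u$ from Proposition~\ref{seed}, and consider the Yoneda multiples of $u$,
$$
U:=\Ext_R(k,k)\cdot u\ \subseteq\ \Ext_R(N,k).
$$
By Lemma~\ref{ci}, $\Ext_R(k,k)$ is free of rank $2^d$ over $\CR$. So $U$ is an $\CR$-submodule generated by $2^d$ homogeneous elements. It has the same annihilator as $u$.

By Proposition~\ref{seed}(ii), the module $U/(\chi_3,\dots,\chi_d)U$ is finitely generated over $k[\chi_2]$. By Proposition~\ref{seed}(iii), its support contains the $a$ distinct lines $\chi_1+\lambda_l\chi_2=0$. Its rank over $k[\chi_2]$ is therefore at least $a$. Consequently
$$
\overline U:=U/(\chi_2,\dots,\chi_d)U
$$
has finite dimension at least $a$ over $k$. As $\overline U$ is generated over $k[\chi_1]$ by $2^d$ homogeneous elements, each of its graded components has dimension at most $2^d$. So its top degree $t$ satisfies
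$$
t\geq 2^{-d}a-1 .
$$
We assume that $a$ is so large that $t\geq2$.

The ring $R$ is self-injective. We work in its stable module category, with suspension $\Omega^{-1}$, and write $\TExt$ for Tate cohomology. It agrees with $\Ext_R$ in positive degrees. Complete the map with components $\chi_2u,\dots,\chi_du\in\Ext_R^2(N,k)$ to a triangle
$$
N'\longrightarrow N\longrightarrow(\Omega^{-2}k)^{\oplus(d-1)}\longrightarrow\Omega^{-1}N' .
$$
For every integer $n$ we get an exact sequence
\begin{equation}\label{long}
\TExt^{n-2}(k,k)^{\oplus(d-1)}\to\TExt^n(N,k)\to\TExt^n(N',k)\to\TExt^{n-1}(k,k)^{\oplus(d-1)} .
\end{equation}
Let $M_0$ be the module without free summands that represents $\Omega^{-(d-2)}N'$. Then
$$
\Ext_R^i(M_0,k)\cong\TExt^{i-d+2}(N',k)\qquad\text{for } i\geq0 .
$$

For $n\geq2$ the image of the first map in \eqref{long} is the component of degree $n$ of $(\chi_2,\dots,\chi_d)U$. A nonzero element of $\overline U$ of degree $t$ thus gives a nonzero element of $\Ext_R^{t+d-2}(M_0,k)$ that is annihilated by all the $\chi_i$.

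Next we bound the Betti numbers. Splicing the minimal free and injective resolutions of a finitely generated $R$-module $L$ shows that $\dim\TExt^{-e-1}(L,k)\leq\mu_R^e(L)$ for $e\geq0$. Hence \eqref{long} gives
$$
\beta_i^R(M_0)\leq\mu_R^{d-3-i}(N)+(d-1)\,\mu_R^{d-2-i}(k)\qquad\text{for } 0\leq i\leq d-3 .
$$
The first term on the right is bounded by Proposition~\ref{seed}(i). The numbers $\mu_R^e(k)=\beta_e^R(k)$ depend only on $d$ and $e$.

Finally, put $M=M_0\oplus k$. The second summand ensures that $M$ has complexity $d$. The numbers $\beta_0^R(M),\dots,\beta^R_{d-3}(M)$ are bounded, and Lemma~\ref{socle} gives
$$
\crdeg M\geq t+d-2\geq 2^{-d}a+d-3 .
$$
Since $a$ can be taken arbitrarily large, this proves the theorem.
\end{proof}

\end{document}
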